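# A short proof of the sharp Gaussian approximation for traces of powers of Haar unitary matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Irfan recently found the exact asymptotics of the total variation distance between the normalised trace of a power of a Haar unitary matrix and a complex Gaussian. We give a short proof from classical facts. Translating the contour in Weyl's integral bounds the generating function of the Laguerre coefficients of the trace. Cauchy's inequality then disposes of the high coefficients, and one orthogonal projection computes the low ones. The argument is uniform in the power, so it covers all four of Irfan's regimes at once.

## 1. Introduction

Let $U$ be Haar distributed on $\mathrm U(N)$, and let $Z$ have density $\pi^{-1}e^{-|z|^2}$ on $\mathbb C$. For $1\le m\le N$ put $X=m^{-1/2}\operatorname{Tr}U^m$. Write $N=mq+r$ with $0\le r<m$, and set
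$$
s=m-r,\qquad \nu=q+1,\qquad A=\frac{s}{m^\nu\,\nu!},\qquad B=\frac{r}{m^{\nu+1}(\nu+1)!}.
$$
We write $\|\cdot\|_p$ for the norm of $L^p((0,\infty),e^{-x}dx)$. The Laguerre polynomials $L_k(x)=\sum_j\binom kj(-x)^j/j!$ are orthonormal for $p=2$. As usual, $I_k$ and $J_k$ denote Bessel functions.

### Previous results

Johansson [J] proved that traces of fixed powers converge to their Gaussian limits super-exponentially fast. Courteaut, Johansson and Lambert [CJL] proved
$$d_{\rm TV}(X,Z)=O\big(\nu^{1/4}\sqrt{\log N}/(m^q\nu!)\big).$$
For $m=1$ they also found a lower bound and the asymptotics of the $L^2$ distance between the densities.

The sharp result is due to Irfan [I, Theorem 1]. For fixed $m$, as $N\to\infty$,
$$
d_{\rm TV}(X,Z)=\tfrac12Ae^{2/m}\|L_\nu\|_1+o(A\nu^{-1/4})\sim c_*\,Ae^{2/m}\nu^{-1/4},
\qquad c_*=\frac{2^{3/4}\Gamma(3/4)}{\pi^{3/2}}. \tag{1}
$$
Theorems 2–4 of [I] treat the three regimes of growing $m$, each by a separate argument.

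I know of no proof of (1) other than the one in [I]. It uses the Borodin–Okounkov formula, together with the trace-norm, signed-trace and characteristic-function estimates of [CJL]. It then applies Fourier inversion over three frequency ranges, and a spatial truncation to pass from $L^2$ to $L^1$.

### The result

**Theorem.** There is an absolute constant $N_0$ such that, for $N\ge N_0$ and $1\le m\le N$,
$$2d_{\rm TV}(X,Z)=A\big(e^{2/m}\|L_\nu\|_1+O(\nu^{-1/2})\big),\tag{2}$$
$$2d_{\rm TV}(X,Z)=\|AL_\nu-BL_{\nu+1}\|_1+O\big(A/m+m^{-\nu-1/2}\big),\tag{3}$$
$$\chi^2(X\,\|\,Z)=A^2\big(I_0(4/m)+O(\nu^{-1})\big),\tag{4}$$
with absolute implied constants. Moreover,
$$\|L_n\|_1\sim 2c_*n^{-1/4}\qquad(n\to\infty).\tag{5}$$

Equations (2) and (5) give (1) immediately, uniformly in $r$. Irfan's Theorems 2–4 are read off in Section 7. The mixed-moment identities and the Poisson limit in [I] are separate results, which we neither use nor reprove.

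**What is new.** The main contribution is the proof. It needs no Fredholm determinants, Fourier inversion or truncation, and it quotes no result of [I] or [CJL]. The uniform error terms in (2) and (3) and the $\chi^2$ asymptotics (4) are by-products which appear to be new.

The idea of deforming the contour in Weyl's integral comes from [J]; see also [JL, CJL]. The deformation used there distorts the Vandermonde determinant, and the distortion has to be estimated. We use a translation, which leaves the Vandermonde determinant unchanged. Laguerre coefficients also appear in [I], and the use of Parseval's identity for $\chi^2$ is standard [BCG].

### Tools

We use textbook formulas for Bessel and Laguerre functions [DLMF, S], stated where needed, and two classical facts. Let $\mathbb E_d$ denote expectation over the eigenvalues $\zeta_1,\dots,\zeta_d$ of a Haar matrix in $\mathrm U(d)$.

The *Weyl–Heine formula* says that, for $w$ continuous on the unit circle,
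$$
\mathbb E_d\prod_jw(\zeta_j)
=\frac{(-1)^{\binom d2}}{d!}\oint\!\cdots\!\oint\prod_{j<k}(\zeta_j-\zeta_k)^2\prod_j\frac{w(\zeta_j)\,\mathrm d\zeta_j}{2\pi i\,\zeta_j^{d}}
=\det[\hat w(j-k)]_{j,k=0}^{d-1}.\tag{6}
$$

*Szegő's inequality* (see [JL, §2.2]) says that, for exponentially decaying $a_k\in\mathbb C$,
$$
\mathbb E_d\exp\Big(\operatorname{Re}\sum_j\sum_{k\ge1}a_k\zeta_j^{-k}\Big)\le\exp\Big(\tfrac14\sum_{k\ge1}k|a_k|^2\Big).\tag{7}
$$
Its proof is short [BD]. The integrand is $|\exp(\frac12\sum_{j,k}a_k\zeta_j^{-k})|^2$. Cauchy's identity expands this exponential in Schur functions, with coefficients whose squared moduli sum to the right side of (7). The Schur functions that do not vanish on $\mathrm U(d)$ are orthonormal.

## 2. The generating function

Define entire functions $H_d$ and $G_d$ by
$$
H_d(t^2)=\mathbb E_d\prod_je^{t(\zeta_j+1/\zeta_j)}=\det[I_{j-k}(2t)]_{j,k=0}^{d-1},
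\qquad G_d(z)=e^{-z}H_d(z).
$$
Put $\beta_k=\mathbb E L_k(|X|^2)$. Since $X$ is bounded and rotation invariant,
$$\mathbb Ee^{t(X+\bar X)}=\sum_j\mathbb E|X|^{2j}\,t^{2j}/j!^2.$$
Multiplying this series by $e^{-t^2}$ gives $\sum_k\beta_k(-t^2)^k/k!$.

By (6), the same expectation is a Toeplitz determinant whose symbol is a function of $\zeta^m$. Sorting the indices by residue modulo $m$ splits it into $s$ blocks of size $q$ and $r$ blocks of size $q+1$. (This is an instance of Rains's decomposition [R].) Hence
$$
F(z):=\sum_{k\ge0}\beta_k\frac{(-z)^k}{k!}=G_q(z/m)^s\,G_{q+1}(z/m)^r.\tag{8}
$$

## 3. Translating the contour

**Lemma 1.** There is an absolute constant $C\ge4$ such that, for all $d\ge1$ and complex $z\ne0$:

- (a) $|G_d(z)|\le\exp(|z|^2/d^2)$ if $|z|\le d^2/32$;
- (b) $e^{-|z|}|G_d(z)|\le\exp\big(-\tfrac12\min(|z|,d^2/32)\big)$;
- (c) $e^{-|z|}|G_d(z)|\le(C^d/|z|)^{d/4}$.

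*Proof.* Write $z=t^2$ and $t=u+iv$. Put
$$\lambda=\min\Big(1,\frac{d^2}{32|z|}\Big),\qquad y=\frac{2\lambda v}{d},\qquad\text{so that}\qquad y^2\le\frac{\lambda v^2}{8|z|}\le\frac18 .$$
The integrand in (6) for $H_d$ is holomorphic in each variable away from $0$. We may therefore translate each circle by $iy$. The differences $\zeta_j-\zeta_k$ do not change, so $H_d(z)=\mathbb E_d\exp\sum_jf(\zeta_j)$, where
$$
f(\zeta)=t(\zeta+iy)+\frac{t}{\zeta+iy}-d\log\Big(1+\frac{iy}\zeta\Big)
=iyt+t\zeta+\sum_{k\ge1}(-iy)^{k-1}\Big(t-\frac{2i\lambda v}{k}\Big)\zeta^{-k}.
$$
Take absolute values and apply (7), using $\operatorname{Re}(t\zeta)=\operatorname{Re}(\bar t\zeta^{-1})$. In the exponent, the constant term contributes $-dvy=-2\lambda v^2$. The first mode contributes $\frac14|\bar t+t-2i\lambda v|^2=u^2+\lambda^2v^2$. Subtracting $\operatorname{Re}z=u^2-v^2$, we get
$$
\log|G_d(z)|\le(1-\lambda)^2v^2+\frac14\sum_{k\ge2}k\,y^{2k-2}\Big(u^2+\big(1-\tfrac{2\lambda}k\big)^2v^2\Big).\tag{9}
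$$
The last bracket is at most $|z|$. Since $y^2\le1/8$, we have $\sum_{k\ge2}ky^{2k-2}\le4y^2$ and $\sum_{k\ge3}ky^{2k-2}\le4y^4$.

(a) Here $\lambda=1$. The term $k=2$ in (9) equals $2u^2v^2/d^2\le|z|^2/(2d^2)$. The remaining terms total at most $|z|y^4\le|z|y^2/8\le|z|^2/(2d^2)$.

(b) The right side of (9) is at most $(1-\lambda)v^2+|z|y^2\le(1-\frac78\lambda)v^2\le(1-\frac12\lambda)|z|$.

(c) For $|t|\le d$ this follows from (b), since $d^2\le C^d$. Let $|t|>d$. The large-argument asymptotics of $I_0$ and $I_1$ give $|I_k(2t)|\le C_0e^{2|u|}|t|^{-1/2}$ for $k=0,1$. By the recurrence $I_{k+1}(2t)=I_{k-1}(2t)-(k/t)I_k(2t)$, the same bound multiplied by $2^d$ holds for $|k|<d$. Expand the determinant and use $|z|+\operatorname{Re}z=2u^2$ to get
$$e^{-|z|}|G_d(z)|\le d!\,(2^dC_0)^d\,e^{2d|u|-2u^2}\,|z|^{-d/4}.$$
Since $2d|u|-2u^2\le d^2/2$, this proves (c). ∎

## 4. The high coefficients

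Put $\varepsilon=m^{-\nu-1/2}/(\nu+1)!$.

**Lemma 2.** For $N\ge N_0$ we have $\sum_{k>2\nu}|\beta_k|=O(\varepsilon)$, with an absolute constant.

*Proof.* Let $M(\rho)=\max_{|z|=\rho}|F(z)|$. Cauchy's inequality gives $|\beta_k|\le k!\,M(\rho)\rho^{-k}$. We take $\rho=\max(R,k)$, where
$$R=q\sqrt{m\nu}.$$
Since $q\ge\nu/2$ and $m\nu>N$, we have $R\ge\frac12\nu\sqrt N$ and $R/m\le2q^2/\sqrt N$. In particular $R/m\le q^2/32$ once $N\ge4096$.

*The range $2\nu<k\le R$.* By (8) and Lemma 1(a), $M(R)\le\exp(R^2/(mq^2))=e^\nu$. Put $K=2\nu+1$. The sequence $k!/R^k$ is non-increasing in this range, so
$$
\sum_{K\le k\le R}|\beta_k|\le e^\nu\Big(\frac{K!}{R^K}+R\,\frac{(K+1)!}{R^{K+1}}\Big)
=\varepsilon\cdot\frac{(2\nu+3)\,e^\nu\,(2\nu+1)!\,(\nu+1)!}{q^{2\nu+1}\,\nu^{\nu+1/2}}.
$$
By Stirling's formula and $q^{2\nu+1}\asymp\nu^{2\nu+1}$, the last fraction is $O\big(\nu^{5/2}(4/e^2)^\nu\big)$. This is bounded, because $4<e^2$.

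*The range $k>R$.* Here $|\beta_k|\le e\sqrt k\,\Phi_k$, where $\Phi_k=e^{-k}M(k)$. Lemma 1(b) gives $\Phi_k\le e^{-R/2}$. Since the block sizes sum to $N$, Lemma 1(c) gives $\Phi_k\le(C^\nu m/k)^{N/4}$. As $\Phi_k\le1$ and $N\ge16$, it follows that $\Phi_k\le(C^\nu m/k)^4$. The geometric mean of the two bounds yields
$$
\sum_{k>R}|\beta_k|\le e^{1-R/4}\,C^{2\nu}m^2\sum_{k\ge1}k^{-3/2}.
$$
This is $O(\varepsilon)$ for $N\ge N_0$, because $C^{2\nu}m^2/\varepsilon=e^{O(\nu\log N)}$ while $R\ge\frac12\nu\sqrt N$. ∎

## 5. The low coefficients

The next formula is known in other forms. It follows from the Borodin–Okounkov identity [BO] and corresponds to the near-edge cumulants of [I]. Related enumerations go back to Goulden [G]. We prove it directly, borrowing only the unimodular function $b$ that appears in [BO].

**Lemma 3.** As power series in $z$,
$$G_d(z)\equiv1+(-1)^d\sum_{k>d}\binom{2k-2}{k-d-1}\frac{(-z)^k}{k!^2}\pmod{z^{2d+3}}.$$

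*Proof.* Fix $n\ge1$, let $t$ be real and small, and work in $L^2$ of the unit circle with normalised measure. Since $|e^{t\zeta}|^2=e^{t(\zeta+1/\zeta)}$, the number $H_{n+1}(t^2)$ is the Gram determinant of the functions $\zeta^je^{t\zeta}$, $0\le j\le n$. Let $V$ be their span.

The inner products of these functions with the constant $1$ are $1,0,\dots,0$. So the squared norm of the projection of $1$ onto $V$ is the $(0,0)$ entry of the inverse Gram matrix. By Cramer's rule,
$$H_n(t^2)/H_{n+1}(t^2)=1-\operatorname{dist}(1,V)^2.$$

To compute the distance, set
$$b=e^{t(\zeta-1/\zeta)},\qquad \bar b=1/b=\sum_{l\in\mathbb Z}(-1)^lJ_l(2t)\zeta^l,\qquad \psi=\sum_{l>n}(-1)^lJ_l(2t)\zeta^l.$$
For $j\le n$ we have $\langle b\psi,\zeta^je^{t\zeta}\rangle=\langle\psi,\zeta^je^{t/\zeta}\rangle=0$. Also $\langle b\psi,1-b\psi\rangle=\langle\psi,\bar b-\psi\rangle=0$. By Pythagoras,
$$\operatorname{dist}(1,V)^2=\sum_{l>n}J_l(2t)^2+\operatorname{dist}(1-b\psi,V)^2.$$
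Now $1-b\psi=e^{t\zeta}\phi$, where
$$\phi=e^{-t/\zeta}(\bar b-\psi)=e^{-t\zeta}-e^{-t/\zeta}\psi.$$
The first expression shows that $\phi$ has no frequency above $n$. The second, together with $|J_l(2t)|\le|t|^l/l!$, shows that the negative-frequency part of $\phi$ has norm at most
$$\sum_{j>l>n}\frac{|t|^{j+l}}{j!\,l!}=O(|t|^{2n+3}).$$
The remaining part of $\phi$, multiplied by $e^{t\zeta}$, lies in $V$. Hence $\operatorname{dist}(1-b\psi,V)^2=O(t^{4n+6})$, and so
$$\frac{G_n(z)}{G_{n+1}(z)}\equiv1-\sum_{l>n}J_l(2\sqrt z)^2\pmod{z^{2n+3}}.$$

Multiply these congruences for $d\le n<D$. The $n$th sum is divisible by $z^{n+1}$, so all cross terms vanish modulo $z^{2d+3}$. Now let $D\to\infty$. Lemma 1(a) on the circle $|z|=D\ge32$ bounds the $k$th Taylor coefficient of $G_D$ by $eD^{-k}$. Since $G_D(0)=1$, it follows that $G_D\to1$ coefficientwise. Therefore
$$G_d(z)\equiv1-\sum_{l>d}(l-d)J_l(2\sqrt z)^2\pmod{z^{2d+3}}.$$
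Finally, insert the standard series $J_l(2\sqrt z)^2=(-1)^l\sum_{k\ge l}\binom{2k}{k-l}(-z)^k/k!^2$, and use
$$\sum_{l=d+1}^k(-1)^{l-d-1}(l-d)\binom{2k}{k-l}=[x^{k-d-1}]\,\frac{(1+x)^{2k}}{(1+x)^2}=\binom{2k-2}{k-d-1}.\qquad∎$$

## 6. Proof of the theorem

**The density.** By Lemma 2, the series $h=\sum_k\beta_kL_k$ converges in $\|\cdot\|_2$. The signed measure $h(x)e^{-x}dx$ has the same moments as the law of $|X|^2$. Both integrate $e^{x/4}$ absolutely, the first by Cauchy–Schwarz, so they are equal. The variables $X$ and $Z$ are rotation invariant, and $|Z|^2$ has density $e^{-x}$. Thus $h(|z|^2)$ is the density of $X$ relative to $Z$, and
$$2d_{\rm TV}(X,Z)=\|h-1\|_1,\qquad\chi^2(X\,\|\,Z)=\|h-1\|_2^2.$$

**Its expansion.** Insert Lemma 3 into (8). Up to degree $2\nu$, the only term arising from a product of non-constant terms is $\binom s2(z/m)^{2\nu}/\nu!^4$. Its contribution to $\beta_{2\nu}$ is at most $4^\nu A^2$, which is $O(A/(m\nu))$ because $A\le1/(m\,\nu!)$. With Lemma 2 we obtain
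$$
(-1)^q(h-1)=A\sum_{j=0}^{\nu}\frac{c_{\nu,j}}{m^j}L_{\nu+j}-B\sum_{j=0}^{\nu-1}\frac{c_{\nu+1,j}}{m^j}L_{\nu+1+j}+O\Big(\frac A{m\nu}+\varepsilon\Big).\tag{10}
$$
The error is measured in $\|\cdot\|_2$, which dominates $\|\cdot\|_1$. The coefficients are
$$
c_{n,j}=\frac{n!}{(n+j)!}\binom{2n+2j-2}{j}=\frac1{j!}\prod_{l=0}^{j-1}\Big(2+\frac{l-2}{n+j-l}\Big).
$$
For $n\ge2$ and $j\le n$, each factor lies in $[1,3]$ and is within $2j/n$ of $2$. Therefore
$$c_{n,0}=1,\qquad0\le c_{n,j}\le\frac{3^j}{j!},\qquad\Big|c_{n,j}-\frac{2^j}{j!}\Big|\le\frac{j^2\,3^j}{n\,j!}.\tag{11}$$
Also $B\le A/\nu$ and $\varepsilon\le A/\nu$, since $s\ge1$ and $r<m$.

**Proof of (3).** By (11), the terms with $j\ge1$ in (10) have total norm $O(A/m)$. The terms with $j=0$ are $AL_\nu-BL_{\nu+1}$.

**Proof of (4) and (2).** By (10) and (11),
$$(-1)^q(h-1)=A\sum_{j\ge0}\frac{(2/m)^j}{j!}L_{\nu+j}+O(A/\nu)\qquad\text{in }\|\cdot\|_2.\tag{12}$$
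Parseval's identity gives (4).

For (2), use the identities $n(L_n-L_{n-1})=xL_n'$ and $(xe^{-x}L_n')'=-ne^{-x}L_n$. Integration by parts in the second gives $\int_0^\infty x(L_n')^2e^{-x}dx=n$. By Cauchy–Schwarz,
$$\|L_n-L_{n-1}\|_1=\frac1n\int_0^\infty x|L_n'|e^{-x}dx\le n^{-1/2}.$$
So $\|L_{\nu+j}-L_\nu\|_1\le j\nu^{-1/2}$. Replacing every $L_{\nu+j}$ in (12) by $L_\nu$ therefore costs $O(A\nu^{-1/2})$ in $\|\cdot\|_1$, and leaves $Ae^{2/m}L_\nu$. This proves (2).

**Proof of (5).** Fejér's formula [S, Theorem 8.22.1] states that, uniformly on compact subsets of $(0,\infty)$,
$$n^{1/4}L_n(x)=\pi^{-1/2}e^{x/2}x^{-1/4}\cos\big(2\sqrt{nx}-\pi/4\big)+o(1).$$
To control the ends of the half-line, use the multiplication formula [DLMF, §18.18]
$$L_n(2x/3)=\sum_kp_kL_k(x),\qquad p_k=\binom nk\Big(\frac23\Big)^k\Big(\frac13\Big)^{n-k}.$$
It gives $\int_0^\infty L_n^2e^{-3x/2}dx=\frac23\sum_kp_k^2\le\max_kp_k=O(n^{-1/2})$. By Cauchy–Schwarz, for every measurable set $E$,
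$$n^{1/4}\int_E|L_n|e^{-x}dx=O\Big(\Big(\int_Ee^{-x/2}dx\Big)^{1/2}\Big).$$
Thus the complement of a large compact interval contributes arbitrarily little, uniformly in $n$. On the compact interval, substitute $x=\xi^2$. The periodic factor $|\cos(2\sqrt n\,\xi-\pi/4)|$ then averages to its mean $2/\pi$. Hence
$$n^{1/4}\|L_n\|_1\longrightarrow\frac{2}{\pi^{3/2}}\int_0^\infty e^{-x/2}x^{-1/4}dx=2c_*.\qquad∎$$

## 7. The four regimes

**Fixed $m$** [I, Theorem 1]. Here $\nu\to\infty$, and (2) and (5) give (1).

**Both $m,q\to\infty$** [I, Theorem 3]. Since $e^{2/m}\to1$, (2) and (5) give, uniformly in $r$,
$$d_{\rm TV}(X,Z)=\tfrac12A\|L_\nu\|_1+o(A\nu^{-1/4})\sim c_*A\nu^{-1/4}.$$

**Fixed $q$ and $m\to\infty$** [I, Theorem 4]. By (3), uniformly in $r$,
$$d_{\rm TV}(X,Z)=\tfrac12\|AL_\nu-BL_{\nu+1}\|_1+o\big((s+1)m^{-\nu}\big).$$
The two special cases stated in [I] follow at once. If $r/m\to\theta<1$, then $m^qA\to(1-\theta)/\nu!$ and $B=o(A)$. If $s\to c$, then $m^\nu A\to c/\nu!$ and $m^\nu B\to1/(\nu+1)!$.

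**Powers $m\ge N$** [I, Theorem 2]. The Toeplitz matrix in Section 2 is now diagonal, so $\mathbb E\exp(2t\operatorname{Re}\operatorname{Tr}U^m)=I_0(2t)^N$. Hence the rotation-invariant law of $\operatorname{Tr}U^m$ is the same for all $m\ge N$. Taking $m=N$ in (3), where $\nu=2$, $A=1/(2N)$ and $B=0$, we get
$$
d_{\rm TV}\Big(\frac{\operatorname{Tr}U^m}{\sqrt N},Z\Big)=\frac{\|L_2\|_1}{4N}+O(N^{-2})
=\frac{e^{-2}\big(\sqrt2\cosh\sqrt2-\sinh\sqrt2\big)}{N}+O(N^{-2}).
$$
The last step uses that $L_2(x)e^{-x}$ has primitive $\frac12x(2-x)e^{-x}$ and changes sign at $2\pm\sqrt2$.
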